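\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ocal}{\mathcal{O}}

\title{Isochrons generically accumulate on the whole basin boundary: an answer to a question of Winfree and Guckenheimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The isochrons of an attracting limit cycle determine how a stimulus of any size resets its phase. A question of Winfree, studied by Guckenheimer in 1975 for structurally stable flows, asks whether for a generic flow every isochron comes arbitrarily close to every boundary point of the basin of attraction. We prove that it does, in every dimension and in every $C^r$ topology, with no hypothesis on the dynamics outside the basin. The property is both residual and prevalent. In fact, once the vector field is fixed outside a trapping neighbourhood of the cycle, it can fail for only countably many values of the period. We also show that the stronger conclusion available for planar flows, an open and dense set, is false in all dimensions $n\ge4$ for $r\ge2$. Finally, we consider stimuli that throw part of the cycle out of its basin. For almost every frequency, their periodic repetition produces topological entropy that grows at least like the logarithm of the relaxation time.

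\section{Introduction}

A biological rhythm that is disturbed usually recovers, but with a shifted phase. When the rhythm is an attracting limit cycle, the shift is read from the isochrons, the sets of initial conditions with a common asymptotic phase \cite{Win74,Guc75}. They fill the basin of attraction, whose complement is called the phaseless set.

The response to a weak stimulus depends only on the isochrons near the cycle. P\'erez-Cervera, M-Seara and Huguet \cite{PSH} treat strong stimuli by means of the stroboscopic map, which consists of the stimulus followed by a long relaxation. They prove that this map has an invariant curve, whose dynamics gives the Phase Response Curve (PRC), provided that the displaced cycle stays in the basin and crosses the isochrons monotonically. In their examples both conditions eventually fail as the amplitude grows, and the displaced cycle reaches the phaseless set. This is unavoidable in a transition from type 1 to type 0 resetting \cite{Win01,GW84}. From there on the response is governed by the isochrons near the boundary of the basin.

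The basic question about this region goes back to Winfree \cite{Win74} and was put in mathematical form by Guckenheimer \cite{Guc75}:
\begin{quote}
\emph{For a generic flow, does every neighbourhood of every boundary point of the basin meet every isochron?}
\end{quote}
A positive answer means that, near a stimulus that just stops the oscillator, arbitrarily small changes of the state produce all possible new phases. Guckenheimer proved it for an open and dense subset of the flows satisfying Axiom A and strong transversality. By Peixoto's theorem \cite{Pei62} this covers generic planar systems, but such flows are not dense in dimension three or more. The accumulation has since been computed in many models \cite{OM10,HKO16}. It is also taken as a starting point in work on chaotic phaseless sets, for instance in the relation between phase sensitivity and fractal dimension of Mauroy and Mezi\'c \cite{MM15}. To our knowledge, the general question has remained open.

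In this paper we answer it. The main result, Theorem~\ref{thm:generic}, says that the property holds for a residual and prevalent set of vector fields in every dimension. It gives more than was asked: each connected piece of the basin near the boundary contains paths along which the phase makes arbitrarily many turns. An approach through periodic orbits on the boundary would need a closing lemma. We avoid the boundary dynamics altogether, by comparing oscillators that have the same basin and different frequencies. Their phases differ, up to a bounded term, by a multiple of the time needed to return to the cycle. Along a given path to the boundary, at most one frequency can therefore keep the phase bounded.

Theorem~\ref{thm:notopen} shows that ``residual'' cannot be replaced by ``open and dense'' when $n\ge4$. Its proof creates, by arbitrarily small perturbations, a periodic orbit on the boundary that keeps time with the limit cycle. We use Newhouse's mechanism of persistent tangencies \cite{New74,PT93}. The difficulty is that the orbit must keep time during its whole, very long, period and not only on average.

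Lastly, we return to the stroboscopic map. The theory of shear-induced chaos \cite{WY03,OS10} finds strange attractors for stimuli that keep the cycle in its basin. In that regime the entropy stays bounded as the relaxation time grows. Theorem~\ref{thm:entropy} shows that it typically diverges once the stimulus reaches the phaseless set.

Section~\ref{sec:formalism} fixes the setting. Section~\ref{sec:main} states and proves the results on isochrons, Section~\ref{sec:large} deals with the stroboscopic map, and Section~\ref{sec:discussion} is a discussion. Some standard distortion estimates are proved in the Appendix.

\section{Mathematical Formalism}\label{sec:formalism}

Let $M$ be a compact connected smooth manifold of dimension $n\ge2$, possibly with boundary. For $1\le r\le\infty$, let $\X^r$ be the set of $C^r$ vector fields on $M$ that point strictly inwards along $\partial M$, with the $C^r$ topology. For a dissipative model in $\R^n$ one takes for $M$ an absorbing region. The flow of $X\in\X^r$ is written $\phi_t$, $t\ge0$.

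By a \emph{cycle} we always mean a hyperbolic attracting periodic orbit $\Gamma$. We denote its period by $T$, its frequency by $\omega=1/T$, its basin by $\B$, and the boundary of $\B$ in $M$ by $\partial\B$. Let $\T=\R/\mathbb Z$ and let $K_0:\T\to\Gamma$ satisfy $\phi_t(K_0(\theta))=K_0(\theta+\omega t)$. The asymptotic phase is the continuous map $\Theta:\B\to\T$ with
\begin{equation}\label{eq:phase}
\Theta(K_0(\theta))=\theta,\qquad \Theta(\phi_t(x))=\Theta(x)+\omega t .
\end{equation}
Its level sets are the isochrons. A subscript will indicate the vector field when necessary.

We use the following classical facts, in which $Q\subset\B$ is any compact set.
\begin{itemize}
\item[\textbf{F1}] For $Y$ close to $X$ in $\X^1$, the cycle continues to a cycle $\Gamma_Y$ whose basin contains $Q$. The frequency $\omega_Y$ is a $C^1$ function of $Y$. If the point of $\Gamma_Y$ with phase zero is taken on a fixed transversal, then $\Theta_Y\to\Theta_X$ uniformly on $Q$ as $Y\to X$.
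\item[\textbf{F2}] The map $\Theta$ is $C^1$. There are $C,\lambda>0$ such that $d(\phi_t(x),\Gamma)\le Ce^{-\lambda t}$ and $\|D\phi_t(x)\|\le C$ for $x\in Q$ and $t\ge0$.
\end{itemize}
Indeed, on a small transversal the return map $P$ is a contraction, uniformly in $Y$. If $R$ is the return time, then $\Theta=-\omega\sum_{i\ge0}(R\circ P^i-T)$ there, and the series converges geometrically in $C^1$.

A \emph{trapping neighbourhood} is a compact neighbourhood $N\subset\B$ of $\Gamma$ with $C^1$ boundary, along which $X$ points strictly inwards. Sublevel sets of a Lyapunov function give arbitrarily thin ones. The \emph{entry time}
\[
\tau(x)=\min\{t\ge0:\phi_t(x)\in N\}
\]
is continuous on $\B$. Since $\{\tau\le L\}=\phi_L^{-1}(N)$ is a compact subset of $\B$,
\begin{equation}\label{eq:proper}
\tau(x)\to\infty\quad\text{as } x\to\partial\B .
\end{equation}

The \emph{winding} $w(c)\in\R$ of a path $c$ in $\B$ is the increment of a continuous real lift of $\Theta\circ c$. A path with $|w(c)|\ge1$ meets every isochron.

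\begin{definition}\label{def:spiral}
Let $G:\mathcal P\to M$ be a continuous map from a second countable manifold, possibly with boundary. The phase \emph{spirals along $G$} if, for every connected open set $U\subset\mathcal P$ with $G(U)\not\subset\B$ and every component $W$ of $U\cap G^{-1}(\B)$, the windings $w(G\circ c)$ of the paths $c$ in $W$ are unbounded. When $G$ is the identity of $M$, we say that the phase \emph{spirals at $\partial\B$}.
\end{definition}

One should think of $\mathcal P$ as a set of stimuli and of $G$ as the state that they produce. For example, $G(\theta,A)=K_0(\theta)+A\mathbf d$ describes kicks of amplitude $A$ in a direction $\mathbf d$. If the phase spirals at $\partial\B$, then Winfree's property holds:
\begin{itemize}
\item[\textbf{W}] The closure of every isochron contains $\partial\B$.
\end{itemize}

Some exceptions must be allowed. In polar coordinates $(\rho,\psi)$, $\psi\in\T$, consider the following variant of a model of Winfree \cite{Win01,LKO20}:
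\[
\dot\rho=\rho(1-\rho^2)(\rho^2-1/4),\qquad \dot\psi=\Omega(\rho).
\]
The cycle $\rho=1$ has basin $\rho>1/2$, and $\Theta=\psi+k(\rho)$ with $k'=(\Omega(1)-\Omega(\rho))/\dot\rho$. If $\Omega(1/2)\neq\Omega(1)$, the phase spirals at $\partial\B$. If $\Omega(1/2)=\Omega(1)$, each isochron lands at a single boundary point.

\section{Isochrons near the phaseless set. Theoretical results}\label{sec:main}

Following \cite{HSY92}, a Borel subset of a Fr\'echet space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. Countable unions of shy sets are shy. A property is \emph{prevalent} if it holds outside a shy set. We can now state the main result.

\begin{theorem}\label{thm:generic}
Let $n\ge2$ and $1\le r\le\infty$. For a residual and prevalent set of vector fields in $\X^r$, the phase of every cycle spirals at the boundary of its basin. In particular, every cycle has property \textbf{W}.

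If $M$ is a domain in $\R^n$, the property is also residual among the inward pointing fields of any Banach space of vector fields that embeds continuously in $C^1$ and is closed under multiplication by polynomials.
\end{theorem}

The second statement applies, for example, to the real analytic fields with a bounded holomorphic extension to a fixed bounded complex neighbourhood of $M$.

The next result locates the exceptions near an arbitrary vector field. Let $N$ be a trapping neighbourhood of a cycle $\Gamma$ of $X$. We call $Y\in\X^1$ a \emph{modification of $X$ in $N$} if $Y=X$ outside $N$ and all of $N$ is attracted to a cycle of $Y$ that is homotopic to $\Gamma$ in $N$ as an oriented loop. Every $C^1$-small perturbation supported in $N$ gives a modification.

\begin{theorem}\label{thm:countable}
Let $X\in\X^1$ have a cycle $\Gamma$ with trapping neighbourhood $N$, and let $G:\mathcal P\to M$ be as in Definition~\ref{def:spiral}.
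\begin{itemize}
\item[(a)] There is a countable set $E\subset\R$ such that the phase spirals along $G$ for every modification $Y$ of $X$ in $N$ with $\omega_Y\notin E$.
\item[(b)] Let $h\in C^1(M)$ satisfy $\min_\Gamma h>\sup_{M\setminus N}h$, and let $X_\varepsilon=(1+\varepsilon h)X$ for those $\varepsilon$ with $1+\varepsilon h>0$. Then the phase of $X_\varepsilon$ spirals along $G$ for all but countably many $\varepsilon$.
\end{itemize}
\end{theorem}

Although the exceptions are rare, they can be locally dense.

\begin{theorem}\label{thm:notopen}
Let $n\ge4$ and $2\le r\le\infty$. For every $M$ of dimension $n$ there is a non-empty open subset of $\X^r$ in which the vector fields having a cycle without property \textbf{W} are dense.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:countable}}

An \emph{exit path} is a path $c:[0,1]\to M$ with $c([0,1))\subset\B$ and $c(1)\in\partial\B$. It is \emph{bounded} for a vector field if the winding of $c|_{[0,t]}$ for that field stays bounded as $t\to1$.

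\begin{lemma}\label{lem:compare}
A modification $Y$ of $X$ in $N$ has the same basin and entry time as $X$. There is $C_Y$ such that, for every path $c$ in $\B$ from $x_0$ to $x_1$,
\begin{equation}\label{eq:compare}
\big|w_Y(c)-w_X(c)+(\omega_Y-\omega_X)(\tau(x_1)-\tau(x_0))\big|\le C_Y .
\end{equation}
An exit path cannot be bounded for two modifications with different frequencies, nor for two different members of the family in Theorem~\ref{thm:countable}(b).
\end{lemma}

\begin{proof}
The trajectories of $X$ and $Y$ agree until they enter $N$, which gives the first claim. The flow carries any loop in $\B$ into a tubular neighbourhood of $\Gamma$, so the loop is freely homotopic to a multiple of $\Gamma$. Both phases have degree one on $\Gamma$. Hence $\Theta_Y-\Theta_X$ lifts to a continuous function $u:\B\to\R$, and $w_Y(c)-w_X(c)=u(x_1)-u(x_0)$. Applying \eqref{eq:phase} to both fields along their common piece of trajectory, we get
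\[
u(x)=u(\phi_{\tau(x)}(x))-(\omega_Y-\omega_X)\tau(x).
\]
Since $u$ is bounded on $N$, this proves \eqref{eq:compare}. The claim about two modifications follows from \eqref{eq:compare} and \eqref{eq:proper}.

Now let $\varepsilon\ne\varepsilon'$. Then $X_{\varepsilon'}=\sigma X_\varepsilon$, where $\sigma=(1+\varepsilon'h)/(1+\varepsilon h)$ is a strictly monotone function of $h$. The two fields have the same basin, and $\Theta_{\varepsilon'}-\Theta_\varepsilon$ lifts to a function $u$ as before. Along trajectories of $X_\varepsilon$,
\[
\dot u=\omega_{\varepsilon'}/\sigma-\omega_\varepsilon .
\]
The ratio $\omega_{\varepsilon'}/\omega_\varepsilon$ is a harmonic mean of $\sigma$ over $\Gamma$. By the hypothesis on $h$, the derivative $\dot u$ therefore has constant sign and is bounded away from zero outside $N$. By \eqref{eq:proper}, $|u(x)|\to\infty$ as $x\to\partial\B$.
\end{proof}

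\noindent\textbf{End of the proof of Theorem~\ref{thm:countable}}\\
Choose a dense sequence $p_l$ in $\mathcal P$. Choose also countably many closed coordinate balls or half-balls $Q_i$ that contain a neighbourhood basis of every point. Call $(i,l)$ \emph{active} if
\[
p_l\in Q_i,\qquad G(p_l)\in\B,\qquad G(Q_i)\not\subset\B .
\]
For each active pair, join $p_l$ inside $Q_i$ to a point outside $G^{-1}(\B)$, and stop the path when it first leaves $G^{-1}(\B)$. This gives a path $c_{il}$ such that $G\circ c_{il}$ is an exit path. By Lemma~\ref{lem:compare} it is bounded for at most one frequency in case (a), and for at most one $\varepsilon$ in case (b). We discard these countably many values.

Let $U$ and $W$ be as in Definition~\ref{def:spiral}. The set $W$ is open, non-empty and different from the connected set $U$, so it has a boundary point $p\in U$. As $W$ is a component of the open set $U\cap G^{-1}(\B)$, we have $G(p)\notin\B$. Take a neighbourhood $Q_i\subset U$ of $p$ and a point $p_l\in Q_i\cap W$. The pair $(i,l)$ is active and $c_{il}([0,1))\subset W$. For the values that were not discarded, the winding along this path is unbounded. \qed

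\subsection{Proof of Theorem~\ref{thm:generic}}

Take $Q_i$ and $p_l$ as above, with $\mathcal P=M$. Let $\mathcal A_l\subset\X^r$ be the set of fields for which $p_l$ lies in the basin $\B$ of a cycle. It is open by \textbf{F1}. For $p_l\in Q_i$ and $m\in\mathbb N$, let $\mathcal E_{ilm}$ be the set of fields in $\mathcal A_l$ such that
\[
Q_i\not\subset\B\quad\text{and}\quad |w(c)|\le m\ \text{ for every path $c$ in $Q_i\cap\B$ starting at $p_l$}.
\]
By \textbf{F1}, the negation of each of these two conditions is open. So $\mathcal E_{ilm}$ is relatively closed in $\mathcal A_l$, and in particular Borel. The last paragraph of the previous proof shows that a field with a cycle whose phase does not spiral at $\partial\B$ belongs to some $\mathcal E_{ilm}$. It is enough to prove that each of these sets is nowhere dense and shy.

Let $X\in\mathcal A_l$ and let $N$ be a trapping neighbourhood of the cycle that attracts $p_l$. Take a smooth function $h$ supported in the interior of $N$ and equal to $1$ near the cycle, and set $Z=hX$. The derivative of the frequency at $X$ in the direction $Z$ equals $\omega_X>0$. By \textbf{F1} there is a convex open neighbourhood $\mathcal V$ of $X$ on which this derivative stays positive, $N$ is a trapping neighbourhood of the continued cycle, and $p_l$ is in its basin.

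Two distinct fields of $\mathcal V$ that differ by a multiple of $Z$ are modifications of each other with different frequencies. If both belonged to $\mathcal E_{ilm}$, an exit path in $Q_i$ starting at $p_l$ would be bounded for both, contrary to Lemma~\ref{lem:compare}. Thus
\begin{center}
\emph{every line parallel to $Z$ meets $\mathcal E_{ilm}\cap\mathcal V$ at most once.}
\end{center}
It follows that $\mathcal E_{ilm}$ has empty interior and, being locally closed, is nowhere dense. Lebesgue measure on the segment $[0,1]Z$ shows that $\mathcal E_{ilm}\cap\mathcal V$ is shy. Since $\X^r$ is separable and metrizable, countably many sets $\mathcal V$ cover $\mathcal A_l$, so $\mathcal E_{ilm}$ is shy.

For the last statement, the trace of $\mathcal E_{ilm}$ on the Banach space is still locally closed. Given $X$ in it, the Weierstrass theorem provides a polynomial $h$ with $\min_\Gamma h>\sup_{M\setminus N}h$. By Lemma~\ref{lem:compare}, $X+\varepsilon hX\notin\mathcal E_{ilm}$ for all small $\varepsilon\neq0$. Hence the trace is nowhere dense. \qed

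\subsection{Proof of Theorem~\ref{thm:notopen}}

We build a flow whose basin boundary contains the suspension of a horseshoe with a fold. Some branches of the horseshoe are slightly slower than the cycle, and the others are slightly faster.

\subsubsection{The open set of vector fields}

Put $\mu=10^6$, $\beta=10^{-5}$, $I_+=[0.1,0.2]$ and $I_-=[-0.2,-0.1]$. We use a finite alphabet. Each letter $j$ has a sign $e_j=\pm1$, a rectangle and an affine map,
\[
D_j=\{|x-x_j|\le1.2/\mu,\ |y|\le1\},\qquad f_j(x,y)=(\mu(x-x_j),\ \beta_jy+d_j).
\]
There are three kinds of letters.
\begin{itemize}
\item \emph{Future letters}, one for each integer $k$ with $|3k/\mu|\le1/2$. They have $x_j=3k/\mu$, $e_j=(-1)^k$ and $\beta_j=\mu^{-2}$. Their $d_j$ lie in $[-0.9,-0.7]$, at least $3\mu^{-2}$ apart.
\item \emph{Thin letters}, one for each multiple $d_j$ of $3\beta$ in $I_+\cup I_-$. They have $\beta_j=\beta$, and $e_j$ is the sign of $d_j$.
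\item Two \emph{thick letters}, with $e_j=\pm1$, $d_j=0.35e_j$ and $\beta_j=0.1$.
\end{itemize}
The $x_j$ of the thin and thick letters lie in $[0.6,0.9]$, at least $3/\mu$ apart. We add the fold
\[
D_0=[-0.9,-0.7]\times[-1,1],\qquad f_0(x,y)=\big(y-(x+0.8)^2,\,-x\big).
\]
These maps are orientation preserving embeddings with disjoint domains and disjoint images. By the disc theorem \cite[Ch.~8]{Hir76} they extend to one smooth diffeomorphism $f$ of $S^2=\R^2\cup\{\infty\}$, isotopic to the identity. So $f$ is the time-one map of a smooth $1$-periodic field $J(\psi,\xi)$ on $S^2$, which we take to vanish for $0\le\psi\le1/4$.

Write points of $\R^3$ as $\rho\xi$, with $\xi\in S^2$. For $\psi\in\T$, $\rho\le3$ and $z\in\R^{n-4}$, $|z|\le1$, define $X_0$ by
\[
\dot\psi=1,\qquad\dot\rho=b(\rho),\qquad\dot\xi=\chi(\rho)J(\psi,\xi),\qquad\dot z=-\Lambda z .
\]
Here $\chi=0$ near $0$ and $\chi=1$ on $[1/2,3/2]$. The function $b$ equals $-\rho$ near $0$ and $\Lambda(\rho-1)$ on $[1/2,3/2]$, and it is negative on $(0,1)$ and at $3$. We embed this region in a chart of $M$ and extend $X_0$ to an element of $\X^\infty$. The circle $\Gamma=\{\rho=0,z=0\}$ is a cycle of period $1$. It attracts $\{\rho<1\}$, where $\Theta=\psi$.

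Let $\Sigma=\{\psi=0\}$, $\rho_0=e^{-\Lambda}/4$ and $\Sigma_0=\Sigma\cap\{|\rho-1|\le\rho_0\}$. On $\Sigma_0$ the return map is
\[
(\xi,\rho,z)\mapsto\big(f(\xi),\,1+e^\Lambda(\rho-1),\,e^{-\Lambda}z\big).
\]
Fix $\Lambda$ so large that $e^\Lambda>4\max(\|Df\|,\|Df^{-1}\|)^2$. The sphere $\{\rho=1,z=0\}$ is then $2$-normally hyperbolic for this map. For a nearby field we denote by $P$ and $R$ the return map and the return time, and by $T$ the period of the cycle, whose point on $\Sigma$ is given phase zero. The following properties hold in a $C^1$-neighbourhood $\U_0$ of $X_0$.
\begin{itemize}
\item[\textbf{U1}] We have $T\ge1/2$ and $\{\rho\le1-\rho_0\}\subset\B$. On $\Sigma\cap\{\rho\le1-\rho_0\}$ the phase is within $1/10$ of $0$. The set $\{1+\rho_0\le\rho\le3\}$ is forward invariant, hence disjoint from $\B$.
\item[\textbf{U2}] Trajectories from $\Sigma_0$ return to $\Sigma$ within $\{|\rho-1|<1/2,\ |z|\le1\}$. The derivative $DP$ preserves the cone $\{|d\xi|+|dz|\le d\rho\}$ and at least doubles $d\rho$ on it.
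\end{itemize}

Choose a smooth function $h_0$ on $S^2$ equal to $e_j$ on each $D_j$ and to $0$ on $D_0$. Choose a bump function $h_1(\psi)$ of integral one supported in $(0,1/4)$. The field
\[
X_\delta=X_0/\big(1+\delta h_0(\xi)h_1(\psi)\chi(\rho)\big),
\]
with the factor extended smoothly to $M$, has the same return map as $X_0$. It has $T=1$, and $R=1+\delta h_0(\xi)$ on $\Sigma_0$. Put $C_0=1+\|Dh_0\|$, and fix $\delta>0$ such that $X_\delta\in\U_0$ and
\begin{equation}\label{eq:delta}
(23+2C_0)\delta\le1/20 .
\end{equation}

Finally, let $\eta>0$ be small compared with all the previous constants, on which the terms $\ocal(\eta)$ may depend. A compact $2$-normally hyperbolic manifold persists under $C^2$-small perturbations as a $C^2$-close normally hyperbolic manifold \cite[Theorem 4.1]{HPS77}. So $X_\delta$ has a $C^2$-open neighbourhood $\U\subset\U_0$ with two more properties.
\begin{itemize}
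\item[\textbf{U3}] The map $P$ has an invariant $C^2$ sphere $S$ in the interior of $\Sigma_0$, which is a graph over $S^2$. In the coordinate $\xi$, the map $g=P|_S$ is $\eta$-close to $f$ in $C^2$. Along $S$ there is a continuous invariant splitting $E^u\oplus TS\oplus E^s$, where $DP$ expands the line $E^u$ and contracts $E^s$.
\item[\textbf{U4}] We have $\|DR\|\le C_0\delta$ on $\Sigma_0$. As a function on $S\cong S^2$, $R$ is $\eta$-Lipschitz on each $D_j$ and satisfies $\delta/2\le e_j(R-T)\le2\delta$ there. On $D_0$ it satisfies $|R-T|\le2\delta$.
\end{itemize}
Smooth fields are dense in $\X^r$. It therefore suffices to approximate each smooth $Y\in\U$, in the $C^\infty$ topology, by fields for which \textbf{W} fails.

\subsubsection{A periodic orbit that keeps time with the cycle}

\begin{lemma}\label{lem:criterion}
Consider a field in $\U$. Let $p$ be a hyperbolic periodic point of $P$, with orbit in the interior of $\Sigma_0$ and exactly one unstable multiplier. Suppose that
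\[
\Big|\sum_{i<k}\big(R(P^ip)-T\big)\Big|\le22\delta\qquad\text{for all }k\ge0 .
\]
Then $p\in\partial\B$, and the isochron of phase $1/2$ misses a neighbourhood of $p$.
\end{lemma}

\begin{proof}
The local stable manifold of $p$ has codimension one in $\Sigma$, is disjoint from $\B$, and is transverse to the $\rho$-direction by \textbf{U2}. Any other point $q\in\Sigma$ near $p$ is joined to a point $q_0$ of this manifold by a short segment in the $\rho$-direction. If $q$ is close enough to $p$, the orbit of $q_0$ stays in $\Sigma_0$ and
\[
\sum_{i\ge0}|R(P^iq_0)-R(P^ip)|\le\delta .
\]

While the images of the segment stay in $\Sigma_0$, they are tangent to the cone and their extent in $\rho$ at least doubles at each step. Let the $k$-th image be the first one that is not contained in $\Sigma_0$. Its extent is at most $1$, so the earlier images have total length at most $2$. By \textbf{U4} and \eqref{eq:delta},
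\[
\Big|\sum_{i<k}\big(R(P^iq)-T\big)\Big|\le(22+1+2C_0)\delta\le1/20 .
\]
The coordinate $\rho$ is monotone along the $k$-th image, and $P^kq_0\in\Sigma_0$. Hence, if $\rho(q)>\rho(q_0)$, then $\rho(P^kq)>1+\rho_0$ and $q\notin\B$. If $\rho(q)<\rho(q_0)$, then $\rho(P^kq)<1-\rho_0$ and $q\in\B$. This shows that $p\in\partial\B$. In the second case
\[
\Theta(q)=\Theta(P^kq)-\frac1T\sum_{i<k}\big(R(P^iq)-T\big)\pmod 1 ,
\]
which is within $1/5$ of $0$ by \textbf{U1}. In a short flow box around $p$, all phases are thus within $1/4$ of $0$.
\end{proof}

\subsubsection{A tangency between balanced itineraries}

Fix a smooth $Y\in\U$ and write $g=(g_1,g_2)$. An \emph{orbit} of a word $u=j_1\cdots j_k$ is a sequence $p_i\in D_{j_i}$ with $p_{i+1}=g(p_i)$. Let $s,t\in[-1,1]$. Pushing the line $y=t$ forward along $u$ gives a graph $y=H_{u,t}(x)$, $|x|\le1$. Pulling the line $x=s$ back along $u$ gives a graph $x=V_{u,s}(y)$, $|y|\le1$. The next lemma is proved in the Appendix.

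\begin{lemma}\label{lem:distortion}
The following statements hold uniformly over all words.
\begin{itemize}
\item[(i)] Two orbits of the same word satisfy $\sum_i|p_i-p_i'|\le C$.
\item[(ii)] The graphs $H_{u,t}$ and $V_{u,s}$ have slopes $\ocal(\eta)$. Pushing forward and pulling back preserve the order of such graphs. Two graphs $H$ whose words share the last $m$ letters are $\ocal(2^{-m})$-close in $C^1$. The same holds for two graphs $V$ whose words share the first $m$ letters.
\item[(iii)] There are numbers $\ell^H_u,\ell^V_u>0$ such that, up to factors $1+\ocal(\eta)$,
\[
\partial_tH_{u,t}=\ell^H_u,\qquad\partial_sV_{u,s}=\ell^V_u,\qquad\ell^H_{ju}=\beta_j\ell^H_u,\qquad\ell^V_{uj}=\ell^V_u/\mu .
\]
\end{itemize}
\end{lemma}

Call a word \emph{balanced} if $|\sum_i(R(p_i)-T)|\le3\delta$ for all its orbits. By (i) and \textbf{U4}, the sums over two orbits of one word differ by at most $\delta$. It follows that \emph{every balanced word has an admissible sign: adding any letter of that sign, at either end, gives a balanced word.} Indeed, if some sum is non-negative, then all of them lie in $[-\delta,3\delta]$ and the sign $-1$ is admissible. Otherwise they lie in $[-3\delta,0)$ and the sign $+1$ is admissible.

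By (ii), a word that is infinite to the left defines a limit graph $H_\infty$, and a word that is infinite to the right defines a limit graph $V_\infty$. The proof of the next lemma is an induction on relative position and scale, in the spirit of the recurrence criterion of Moreira and Yoccoz \cite{MY01}. The control of Birkhoff sums by successive choices of sign is akin to that of Bochi, Bonatti and D\'iaz \cite{BBD16}.

\begin{lemma}\label{lem:tangency}
There are a left-infinite word $u_\infty$ whose finite suffixes are balanced, and a right-infinite word $v_\infty$ of future letters whose finite prefixes are balanced, with the following property. For some point $q'$ of the graph $H_\infty$ in the interior of $D_0$, the image of this graph by $g$ is tangent to the graph $V_\infty$ at $q=g(q')$.
\end{lemma}

\begin{proof}
For finite words $u$ and $v$, put $\Phi_{v,s}=g_1-V_{v,s}\circ g_2$ on $D_0$ and
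\[
\Delta_{u,v}(s,t)=\max_{-0.9\le x\le-0.7}\Phi_{v,s}\big(x,H_{u,t}(x)\big).
\]
We have $\partial_y\Phi_{v,s}=1+\ocal(\eta)$. By (iii), the difference quotients of $\Delta_{u,v}$ are $\ell^H_u(1+\ocal(\eta))$ in $t$ and $-\ell^V_v(1+\ocal(\eta))$ in $s$. Call the pair $(u,v)$ \emph{linked} if
\[
\Delta_{u,v}(-1/2,t)>0>\Delta_{u,v}(1/2,t)\qquad\text{for all }t\in[-1,1].
\]
For a linked pair, $\Delta_{u,v}(\cdot,t)$ has a unique zero $s_*(t)\in(-1/2,1/2)$. The difference quotients of $s_*$ are $\alpha(1+\ocal(\eta))$, where $\alpha=\ell^H_u/\ell^V_v$ is the \emph{scale} of the pair.

For letters $j$ and $i$, the graph $H_{j,t}$ is within $\ocal(\eta)$ of the line $y=\beta_jt+d_j$, and $V_{i,s}$ is within $\ocal(\eta)$ of the line $x=x_i+s/\mu$. Preservation of order and continuity give
\begin{equation}\label{eq:refine}
\Delta_{ju,vi}(s,t)=\Delta_{u,v}(s',t'),\qquad s'=x_i+s/\mu+\ocal(\eta),\quad t'=\beta_jt+d_j+\ocal(\eta).
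\end{equation}
In the same way $\Delta_{ju,v}(s,t)=\Delta_{u,v}(s,t')$. We use two moves, each of which takes a linked pair of balanced words to another one.

\emph{Move 1.} Add to the left of $u$ the thick letter of admissible sign. The pair stays linked, and its scale is multiplied by $0.1(1+\ocal(\eta))$.

\emph{Move 2.} Suppose that $100/\mu\le\alpha\le2000/\mu$, and let $e$ be an admissible sign for $u$. The interval $s_*(I_e)\subset(-1/2,1/2)$ has length at least $9/\mu$. So it contains $x_i$ for some future letter $i$ whose sign is admissible for $v$. Write $x_i=s_*(t_0)$ with $t_0\in I_e$, and choose a thin letter $j$ of sign $e$ with $|d_j-t_0|\le3\beta$. In \eqref{eq:refine} we then have $|t'-t_0|\le5\beta$, so that
\[
|s_*(t')-x_i|\le5\beta\cdot2100/\mu<0.11/\mu .
\]
For $s=\pm1/2$ we have $s'=x_i\pm0.5/\mu+\ocal(\eta)$. Hence $(ju,vi)$ is linked. Its scale is $\mu\beta\alpha(1+\ocal(\eta))=10\alpha(1+\ocal(\eta))$.

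Start with $u$ a thick letter and $v$ empty. Then $\Delta_{u,v}=\pm0.35+0.1t-s+\ocal(\eta)$, so the pair is linked, and its scale is close to $0.1$. Apply Move 1 whenever $\alpha>2000/\mu$ and Move 2 otherwise. The scale never drops below $100/\mu$, and Move 2 is applied infinitely often. This defines $u_\infty$ and $v_\infty$.

By (ii), the functions $\Delta_{u,v}$ converge uniformly to the maximum of $g_1-V_\infty\circ g_2$ on the part of the graph $H_\infty$ in $D_0$. They take both signs, so this maximum is zero. Along the graph, the function being maximized equals a constant minus $(x+0.8)^2$, up to $\ocal(\eta)$. The maximum is therefore attained at an interior point $q'$, where the function and its derivative along the graph both vanish.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thm:notopen}}\\
Consider the word made of the first $2m$ letters of $v_\infty$ followed by the last $m$ letters of $u_\infty$. Push the horizontal line through $q$ forward along this word. Let $q_m'$ be the point of the resulting graph with the same abscissa as $q'$, and let $q_m=g^{-3m}(q_m')$. The point $q_m$ also lies on the pull-back of the vertical line through $q'$. By Lemma~\ref{lem:distortion}(ii) these two graphs converge in $C^1$ to $H_\infty$ and $V_\infty$. Hence $q_m\to q$ and $g^{3m+1}(q_m)=g(q_m')\to q$.

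Let $L_m=Dg^{3m+1}(q_m)$, let $\mathbf e=(1,0)$, and let $\nu_m$ be a unit vector tangent at $q_m$ to the pulled-back graph. Following the tangent vectors of the two graphs, and recalling that future letters have $\beta_j=\mu^{-2}$, we obtain
\[
|L_m\mathbf e|\le C(2\mu)^{3m},\qquad|L_m\nu_m|\le C(2\mu^{-2})^{2m}.
\]
By Lemma~\ref{lem:tangency} the lines spanned by $L_m\mathbf e$ and $\nu_m$ have the same limit. So there are rotations $O_m\to\mathrm{Id}$ such that $O_mL_m\mathbf e$ is parallel to $\nu_m$. Evaluating on the almost orthonormal basis $(\mathbf e,\nu_m)$ gives
\begin{equation}\label{eq:sink}
\|(O_mL_m)^2\|\le C(2\mu)^{3m}(2\mu^{-2})^{2m}=C(32/\mu)^m\longrightarrow0 .
\end{equation}

We now close the orbit, regarding its points as points of $S\subset\Sigma$. In a chart of $\Sigma$ around $q$, choose affine maps tending to the identity that send $g(q_m')$ to $q_m$. We require that they map the splitting of \textbf{U3} at the first point to the splitting at the second, by $O_m$ on $TS$ and isometrically on $E^u$ and $E^s$. Cut them off with a fixed bump function to obtain diffeomorphisms $\Psi_m\to\mathrm{id}$ in $C^\infty$, supported in a small neighbourhood of $q$. The points $g^i(q_m)$, $1\le i\le3m$, have $y<0.6$, whereas $q$ has $y>0.69$. We may thus assume that they avoid the support.

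Then $q_m$ is periodic for $\Psi_m\circ P$, with period $3m+1$. By \eqref{eq:sink}, for large $m$ it is hyperbolic and has exactly one unstable multiplier. Insert an isotopy from the identity to $\Psi_m$ in a fixed flow box of $Y$ that ends on $\Sigma$. This gives smooth fields $Y_m\to Y$ with return map $\Psi_m\circ P$ and with the same $R$ and $T$.

Along one period of $q_m$, every partial sum of $R-T$ is at most $11\delta$ in absolute value. Indeed, the letters of $v_\infty$ contribute at most $3\delta$. Those of $u_\infty$ contribute a difference of two sums over suffixes, hence at most $6\delta$. The passage through $D_0$ contributes at most $2\delta$. Let $T_m$ be the mean of $R$ over the periodic orbit. Then $|T_m-T|\le11\delta/(3m+1)$, so the partial sums of $R-T_m$ over one period are at most $22\delta$ in absolute value. The sum over a whole period is zero, so this bound holds for all times.

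Finally, multiply $Y_m$ by $1+(T/T_m-1)h$, where $h$ is a fixed smooth function supported in $\{\rho<1/2\}$ and equal to $1$ near the cycle. This changes the period of the cycle to $T_m$ and does not affect the trajectories from $\Sigma_0$ to $\Sigma$. The resulting fields tend to $Y$ in $C^\infty$. By Lemma~\ref{lem:criterion}, property \textbf{W} fails for them when $m$ is large. \qed

\section{Stimuli that reach the phaseless set}\label{sec:large}

Let $N$ be a trapping neighbourhood of a cycle $\Gamma$ of $X\in\X^1$. Let $F_{pert}:N\to M$ be a $C^1$ map, which gives the state at the end of a stimulus. As in \cite{PSH}, the stroboscopic map is
\[
F=\phi_{T_{rel}}\circ F_{pert}.
\]
The phase transition curve $\Theta\circ F_{pert}\circ K_0$ equals $\theta+PRC(\theta)$ up to a constant, wherever it is defined. We write $\mathcal H(T_{rel})$ for the topological entropy of $F$ on the compact set of points whose forward orbit stays in $N$. The first hypothesis of the invariant curve theorem in \cite{PSH} keeps the displaced cycle in the basin:
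\begin{itemize}
\item[\textbf{H1}] $F_{pert}(\Gamma)\subset\B$.
\end{itemize}

\begin{theorem}\label{thm:entropy}
If \textbf{H1} holds and $N$ is thin enough, then $\mathcal H$ is bounded.

Suppose instead that $F_{pert}(\Gamma)$ meets both $\B$ and its complement, and let $x^*$ be an endpoint of a component of $\Gamma\cap F_{pert}^{-1}(\B)$. Let $X_\varepsilon=(1+\varepsilon h)X$, $0\le\varepsilon\le1$, where $h\ge0$ is smooth, supported in the interior of $N$, and not identically zero on $\Gamma$. The map $F_{pert}$ may depend on $\varepsilon$ outside a fixed neighbourhood of $x^*$. Then:
\begin{itemize}
\item[(a)] For all $\varepsilon$ with at most one exception, the lifted phase transition curve is unbounded near $x^*$, and $\mathcal H_\varepsilon(T_{rel})\to\infty$ as $T_{rel}\to\infty$.
\item[(b)] For almost every $\varepsilon$ there is $C_\varepsilon$ such that, for all large $T_{rel}$,
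\[
\mathcal H_\varepsilon(T_{rel})\ge\log T_{rel}-2\log\log T_{rel}-C_\varepsilon .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For an instantaneous kick, $F_{pert}$ does not depend on $\varepsilon$. For a stimulus of finite duration, it is enough that the support of $h$ avoid the forced trajectory of $x^*$. This can be arranged unless that trajectory covers $\Gamma$. It cannot cover $\Gamma$ if the stimulus acts on a single coordinate of $\R^n$ and is non-zero at almost every time of its duration, as in the examples of \cite{PSH}. Indeed, at almost every time spent on $\Gamma$ the forced velocity is tangent to $\Gamma$. So $X$ would be parallel to one coordinate axis along the whole closed curve $\Gamma$, which is impossible.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:entropy}}

Under \textbf{H1}, a thin $N$ satisfies $F_{pert}(N)\subset\B$. By \textbf{F2}, the maps $F$ then have a Lipschitz constant $C\ge1$ independent of $T_{rel}$. Hence $\mathcal H\le n\log C$ \cite[Theorem 3.2.9]{KH95}.

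In the other case, write $x^*=K_0(\theta^*)$ and $c=F_{pert}\circ K_0$. On one side of $\theta^*$ the map $c$ is an exit path. To fix ideas, let it be so on $[\theta_0,\theta^*]$, with $\theta^*-\theta_0<1/2$. For $L>\tau(c(\theta_0))$, let $\theta_L$ be the first $\theta$ in this interval with $\tau(c(\theta))=L$. Let $w(L)$ be the winding of $c$ on $[\theta_0,\theta_L]$. The next lemma turns winding into a topological horseshoe, by the crossing argument of Kennedy and Yorke \cite{KY01}.

\begin{lemma}\label{lem:horseshoe}
There is $C$ such that $\mathcal H(T_{rel})\ge\log(|w(L)|-2)$ whenever $|w(L)|\ge4$ and $T_{rel}\ge C(L+1)$.
\end{lemma}

\begin{proof}
Choose $a>0$ such that $\phi_t$ is $e^{at}$-Lipschitz on $M$. Put $\zeta=\zeta_0e^{-aL}$, with $\zeta_0$ small and independent of $L$, and let
\[
Q=\{x:\ d(x,\Gamma)\le\zeta,\ \Theta(x)\in[\theta_0,\theta_L]\}\subset N .
\]
A point $x\in Q$ of phase $\theta$ is within $\ocal(\zeta)$ of $K_0(\theta)$. So $\phi_L(F_{pert}(x))$ is within $\ocal(\zeta_0)$ of $\phi_L(c(\theta))\in N$. For small $\zeta_0$ it lies in a fixed compact subset of $\B$, and the phases of these two points differ by at most $1/4$. Thus $\Theta\circ F$ has a continuous lift $\widetilde\Theta:Q\to\R$ that is within $1/4$ of a lift of $\Theta(c(\theta))+\omega T_{rel}$. By \textbf{F2}, $F(Q)$ is within $\zeta$ of $\Gamma$ as soon as $T_{rel}\ge C(L+1)$.

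Call \emph{crossing} a path in $Q$ that joins the phases $\theta_0$ and $\theta_L$. Along every crossing, $\widetilde\Theta$ takes all values in one fixed interval of length $|w(L)|-1/2$. This interval contains $[\theta_0,\theta_L]+k$ for at least $|w(L)|-2$ integers $k$. The corresponding compact sets $Q^k=\widetilde\Theta^{-1}([\theta_0,\theta_L]+k)$ are disjoint, and every crossing has a subpath in $Q^k$ whose image under $F$ is again a crossing. By induction and compactness, every sequence of these integers is the itinerary of an orbit. So $F$ has a compact invariant subset of $Q$ that factors onto the full shift on at least $|w(L)|-2$ symbols.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thm:entropy}}\\
Take the arc $K_0([\theta_0,\theta^*])$ so short that $F_{pert}$ is independent of $\varepsilon$ near it, and that its length in phase is less than $1/2$ for every $\varepsilon$. Each $X_\varepsilon$ is a modification of $X$ in $N$, and $d\omega_\varepsilon/d\varepsilon>0$. The exit path and the entry time do not depend on $\varepsilon$, so \eqref{eq:compare} gives
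\[
w_\varepsilon(L)=w_0(L)-(\omega_\varepsilon-\omega_0)L+\ocal(1)\qquad\text{as }L\to\infty .
\]
This is bounded for at most one $\varepsilon$. Part (a) follows from Lemma~\ref{lem:horseshoe} applied to $X_\varepsilon$.

For (b), the set of $\nu\in\R$ with $|w_0(2^j)-\nu2^j|\le2^j/j^2$ has measure $2/j^2$. By the Borel--Cantelli lemma, almost every $\varepsilon$ satisfies $|w_\varepsilon(2^j)|\ge2^{j-1}/j^2$ for all large $j$. We apply Lemma~\ref{lem:horseshoe} with the largest $L=2^j$ such that $C(L+1)\le T_{rel}$. Since $L$ is comparable to $T_{rel}$, the stated bound follows. \qed

\section{Discussion}\label{sec:discussion}

We have shown that Winfree's picture of the phaseless set is correct for generic flows in any dimension. The boundary of the basin may be smooth or fractal, and its dynamics need not be hyperbolic. Given the vector field away from the cycle, only countably many frequencies can prevent the isochrons from accumulating on all of it. In dimension four or more, the exceptional fields are nevertheless dense in some open sets, so Guckenheimer's theorem does not extend in its open and dense form.

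For periodic stimulation, Theorem~\ref{thm:entropy} gives a dynamical meaning to the hypothesis \textbf{H1} of \cite{PSH}. While it holds, the complexity of the response is bounded independently of the relaxation time. When part of the cycle leaves the basin, a longer rest typically allows more of the turns of the phase transition curve to take part in the dynamics, and the entropy diverges. This statement concerns topological entropy, and it does not assert that the chaotic set is attracting.

Some questions remain. We do not know whether property \textbf{W} holds on an open and dense set in dimension three, or in the $C^1$ topology in higher dimensions. Our perturbations also leave the basin unchanged. A physiological parameter, such as an applied current, moves the basin and the frequency at the same time. It would be useful to have conditions on such a family under which almost every parameter value has property \textbf{W}.

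\begin{thebibliography}{99}

\bibitem{BBD16} J.~Bochi, C.~Bonatti and L.~J. D\'iaz. Robust criterion for the existence of nonhyperbolic ergodic measures. \emph{Comm. Math. Phys.}, 344:751--795, 2016.

\bibitem{GW84} L.~Glass and A.~T. Winfree. Discontinuities in phase-resetting experiments. \emph{Am. J. Physiol.}, 246:R251--R258, 1984.

\bibitem{Guc75} J.~Guckenheimer. Isochrons and phaseless sets. \emph{J. Math. Biol.}, 1:259--273, 1975.

\bibitem{HKO16} J.~Hannam, B.~Krauskopf and H.~M. Osinga. Global isochrons of a planar system near a phaseless set with saddle equilibria. \emph{Eur. Phys. J. Special Topics}, 225, 2016.

\bibitem{Hir76} M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.

\bibitem{HPS77} M.~W. Hirsch, C.~Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HSY92} B.~R. Hunt, T.~Sauer and J.~A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27:217--238, 1992.

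\bibitem{KH95} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{KY01} J.~Kennedy and J.~A. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.}, 353:2513--2530, 2001.

\bibitem{LKO20} P.~Langfield, B.~Krauskopf and H.~M. Osinga. A continuation approach to computing phase resetting curves. arXiv:2003.06937, 2020.

\bibitem{MM15} A.~Mauroy and I.~Mezi\'c. Extreme phase sensitivity in systems with fractal isochrons. \emph{Physica D}, 308:40--51, 2015.

\bibitem{MY01} C.~G. Moreira and J.-C. Yoccoz. Stable intersections of regular Cantor sets with large Hausdorff dimensions. \emph{Ann. of Math.}, 154:45--96, 2001.

\bibitem{New74} S.~E. Newhouse. Diffeomorphisms with infinitely many sinks. \emph{Topology}, 13:9--18, 1974.

\bibitem{OM10} H.~M. Osinga and J.~Moehlis. Continuation-based computation of global isochrons. \emph{SIAM J. Appl. Dyn. Syst.}, 9:1201--1228, 2010.

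\bibitem{OS10} W.~Ott and M.~Stenlund. From limit cycles to strange attractors. \emph{Comm. Math. Phys.}, 296:215--249, 2010.

\bibitem{PT93} J.~Palis and F.~Takens. \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}. Cambridge University Press, 1993.

\bibitem{Pei62} M.~Peixoto. Structural stability on two-dimensional manifolds. \emph{Topology}, 1:101--120, 1962.

\bibitem{PSH} A.~P\'erez-Cervera, T.~M-Seara and G.~Huguet. A geometric approach to Phase Response Curves and its numerical computation through the parameterization method. arXiv:1809.07318, 2018.

\bibitem{WY03} Q.~Wang and L.-S. Young. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. \emph{Comm. Math. Phys.}, 240:509--529, 2003.

\bibitem{Win74} A.~T. Winfree. Patterns of phase compromise in biological cycles. \emph{J. Math. Biol.}, 1:73--95, 1974.

\bibitem{Win01} A.~T. Winfree. \emph{The Geometry of Biological Time}. Second edition, Springer, 2001.

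\end{thebibliography}

\appendix

\section{Appendix. Distortion estimates}

We prove Lemma~\ref{lem:distortion} by the usual bounded distortion argument for horseshoes \cite{PT93}.

Consider two orbits of a word of length $k$. Let $a_i$ and $b_i$ be the distances between the abscissae and between the ordinates of $p_i$ and $p_i'$, and let $r_i=\max(a_i,b_i)\le2$. Since $g$ is $\eta$-close to $f_j$ on the convex set $D_j$,
\[
b_{i+1}\le b_i/5+\eta a_i,\qquad a_i\le a_{i+1}/5+\eta b_i .
\]
Therefore $r_i\le\frac14\max(r_{i-1},r_{i+1})$ for $1<i<k$. Iterating gives $r_i\le2\cdot4^{-\min(i-1,k-i)}$, which proves (i). If $g(p_k)$ and $g(p_k')$ have the same abscissa, the inequality also holds for $i=k$, and $r_{k+1}\le r_k/4$. In that case $r_i\le2\cdot4^{-(i-1)}$. In the same way, if $p_1$ and $p_1'$ have the same ordinate, then $r_i\le2\cdot4^{-(k-i)}$.

Let $\kappa_i$ be the slope $dy/dx$ at $p_i$ of a graph that is pushed forward, and let $\sigma_i$ be the slope $dx/dy$ at $p_i$ of a graph that is pulled back. With derivatives evaluated at $p_i$,
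\[
\kappa_{i+1}=\frac{\partial_xg_2+\kappa_i\,\partial_yg_2}{\partial_xg_1+\kappa_i\,\partial_yg_1},\qquad
\sigma_i=\frac{\sigma_{i+1}\,\partial_yg_2-\partial_yg_1}{\partial_xg_1-\sigma_{i+1}\,\partial_xg_2}.
\]
For slopes in $[-1,1]$, each right-hand side is $\frac12$-Lipschitz in the slope, $\ocal(\eta)$-Lipschitz in $p_i\in D_{j_i}$, and $\ocal(\eta)$ at slope zero. Hence all slopes are $\ocal(\eta)$. The graphs are defined on all of $[-1,1]$, because each $g(D_j)$ crosses the square $[-1,1]^2$ horizontally. By the bounds on $r_i$, the differences of slopes along two orbits of one word have a uniformly bounded sum. The one-sided bounds on $r_i$, applied to the $m$ common letters, give the $C^1$ estimate in (ii).

Finally, differentiating the graphs with respect to the parameter gives
\[
\partial_tH_{u,t}=\prod_{i=1}^k\big(\partial_yg_2-\kappa_{i+1}\,\partial_yg_1\big),\qquad
\partial_sV_{u,s}=\prod_{i=1}^k\big(\partial_xg_1-\sigma_{i+1}\,\partial_xg_2\big)^{-1}.
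\]
The factors equal $\beta_{j_i}(1+\ocal(\eta))$ and $\mu^{-1}(1+\ocal(\eta))$, respectively. They are positive, so the same computation for the linear interpolation between two ordered graphs shows that order is preserved. Their logarithms are $\ocal(\eta)$-Lipschitz in the point and the slope. By the summability just proved, each product varies by a factor $1+\ocal(\eta)$ over all orbits of the word. Taking for $\ell^H_u$ and $\ell^V_u$ any values of the two products proves (iii). \qed

\end{document}
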